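\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MT}{Mother Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Vol}{\mathit{Vol}}
\newcommand{\dVol}{\mathit{dVol}}

\begin{document}

\title{A short proof of sub-Laplacian eigenvalue bounds\\ on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof, with an explicit constant, of Kokarev's upper bounds for
sub-Laplacian eigenvalues on strictly pseudo-convex CR manifolds. It does not use the
Grigor'yan--Netrusov--Yau decomposition by annuli or any capacity estimates. We select balls
greedily, write the test-functions by one formula, and bound the sum of their energies by one
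application of H\"older's inequality.
\end{abstract}

\section{Introduction and statements of the results}
\label{intro}
Consider a compact strictly pseudo-convex CR manifold $M$ of dimension $2n+1$; a boundary is
allowed. Each pseudo-Hermitian structure $\theta$ on $M$ (always with positive definite Levi
form) defines a sub-Laplacian, whose Neumann eigenvalues we write as
$$
0=\lambda_1(\theta)<\lambda_2(\theta)\leqslant\lambda_3(\theta)\leqslant\ldots
$$
Let $N_\theta(\lambda)$ count those that lie strictly below $\lambda$. By the Weyl law for
hypoelliptic operators, see~\cite{MS,Po}, this number grows like
$\Vol_\theta(M)\lambda^{n+1}$. Kokarev~\cite{Ko13} proved a lower bound of the same order that
is uniform in $\theta$ and $\lambda$. It is the CR counterpart of Korevaar's
theorem~\cite{Korv} on conformal Riemannian metrics.

\begin{theorem}[Kokarev]
\label{t1}
For every compact strictly pseudo-convex CR manifold $M$, with or without boundary, there is a
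constant $C>0$ such that
$$
N_\theta(\lambda)\geqslant C\cdot\Vol_\theta(M)\lambda^{n+1}
$$
for all pseudo-Hermitian structures $\theta$ on $M$ and all $\lambda\geqslant0$.
\end{theorem}

Choosing $\lambda$ so that the right-hand side equals $k$ turns this into an eigenvalue bound.

\begin{corollary}
\label{c1}
With the same constant, $\lambda_k(\theta)\Vol_\theta(M)^{1/(n+1)}\leqslant(k/C)^{1/(n+1)}$ for
all $\theta$ and all $k\geqslant1$.
\end{corollary}

In the Heisenberg group $\mathbf H_n$ the constant is also independent of the domain.

\begin{theorem}[Kokarev]
\label{t2}
If $M$ is a compact subdomain of $\mathbf H_n$, then Theorem~\ref{t1} holds with a constant
that depends on $n$ only.
\end{theorem}

The main result of~\cite{Ko13}, called there the Mother Theorem, is a more general statement in
which $M$ need not be compact; we recall it in Sect.~\ref{mt}. The aim of this note is to give
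an elementary proof of all these results.

The proof in~\cite{Ko13} rests on a theorem of Grigor'yan, Netrusov, and Yau~\cite{GNY}: a
doubling metric space with a finite non-atomic measure contains $k$ annuli whose doubles are
disjoint and each of which carries a fraction $c/k$ of the mass. That theorem, like its
predecessors in~\cite{Korv,GY99}, requires an intricate construction that keeps track of how
balls of different scales are nested. It has remained the standard tool for bounds of this
type, see for example~\cite{Ha,HK,Ko20,CPV}.

The merit of an annulus is that it has just two boundary spheres, so \emph{each} test-function
has bounded conformally invariant energy. Our observation is that a bound for the \emph{sum} of
the energies is enough, and is much easier to arrange. We pick balls one at a time and remove
from each of them all the earlier ones. A single piece may then have many holes. But the
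number of spheres in the whole picture is the number of balls, and since the pieces are
disjoint, each sphere is paid for only once. How the balls are nested plays no role. The
argument is given in Sect.~\ref{proofs}.

Several ingredients come from earlier work. Testing with disjointly supported functions of the
distance, and passing to the conformally invariant energy by H\"older's inequality, is the
scheme of~\cite{Korv,GY99,GNY}, carried over to the Carnot--Carath\'eodory distance
in~\cite{Ko13}. Colbois and Maerten~\cite{CM} construct test-functions greedily from balls of
one fixed radius. The closest relatives of our selection step, Lemma~\ref{select}, occur in
min-max theory: Glynn-Adey and Liokumovich~\cite[Sect.~3]{GL} take a smallest ball of
prescribed mass in order to control the mass around it, and Wang~\cite{Wa} removes balls
successively to bound the volume spectrum. So we claim no novelty for the selection in itself.
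What we have not found in the literature is its combination with the
test-functions~\eqref{test} and the joint gradient bound~\eqref{joint}, which makes the annuli
unnecessary.

\section{Preliminaries}
\label{prems}
\subsection{Energy and the counting function}
Our conventions are those of~\cite{Ko13,DT}. Manifolds are connected and orientable, and may
have a smooth boundary. A pseudo-Hermitian structure $\theta$ gives a metric on the Levi
distribution $H=\ker\theta$, a horizontal gradient $\nabla_b$, and the volume form
$\dVol_\theta=\theta\wedge(d\theta)^n$. We fix a background structure $\theta_0$, and
\emph{from now on $\abs{\nabla_bu}$ is always computed with respect to $\theta_0$}. Any other
structure is $\theta=\kappa\theta_0$ with a smooth function $\kappa>0$. Its metric on $H$ is
$\kappa$ times that of $\theta_0$, so its volume and its Dirichlet energy are
\begin{equation}
\label{conf}
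\Vol_\theta(M)=\int_M\kappa^{n+1}\dVol_{\theta_0},\qquad
E_\theta(u)=\int_M\abs{\nabla_bu}^2\kappa^n\,\dVol_{\theta_0}.
\end{equation}
For a finite Borel measure $\sigma$ on $M$, let $N_\theta(\lambda,\sigma)$ be the supremum of
the dimensions of the spaces $F$ of smooth compactly supported functions such that
\begin{equation}
\label{count}
E_\theta(u)<\lambda\int_Mu^2d\sigma\qquad\text{for all }u\in F\setminus\{0\}.
\end{equation}
Nothing is required of $u$ on $\partial M$; this corresponds to the Neumann problem. The
counting function and the eigenvalues of the sub-Laplacian are
$$
N_\theta(\lambda)=N_\theta(\lambda,\Vol_\theta),\qquad
\lambda_k(\theta)=\inf\{\lambda\geqslant0:N_\theta(\lambda)\geqslant k\}.
$$

\subsection{Carnot--Carath\'eodory distance and Lipschitz functions}
\label{lip}
The Carnot--Carath\'eodory distance $d_{\theta_0}(x,y)$ is the infimum of the lengths of the
paths from $x$ to $y$ that are tangent to $H$. It is finite and induces the topology of $M$. (In
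the interior this is Chow's theorem. Near the boundary, use a Darboux chart and the fact that
bounded smooth domains in $\mathbf H_n$ are uniform~\cite{MM}.) The word \emph{Lipschitz} refers
to this distance. We use two standard facts, both obtained by restricting functions to integral
curves of horizontal vector fields; see also~\cite{GN98}.
\begin{itemize}
\item[(L1)] If $u$ is $L$-Lipschitz, then its distributional horizontal gradient is a bounded
vector field, and $\abs{\nabla_bu}\leqslant L$ almost everywhere.
\item[(L2)] If $u$ and $v$ are Lipschitz, then $\nabla_bu=\nabla_bv$ almost everywhere on the
set $\{u=v\}$.
\end{itemize}
It is also standard that \emph{compactly supported Lipschitz functions may be used
in~\eqref{count}}. Since $M$ may have a boundary, we recall the argument, which is due to
Friedrichs~\cite{Fr}. The inequality in~\eqref{count} says that a quadratic form is positive
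definite, and in finite dimensions this is an open condition. So it suffices to approximate
such a function $u$, uniformly and in energy, by smooth compactly supported functions. By a
partition of unity we may assume that $u$ is supported in a chart modelled on the half-space
$\{x_1\geqslant0\}$. Take $\eta\in C_c^\infty(\{y_1>0\})$ of integral one, and set
$u_\varepsilon(x)=\int u(x+\varepsilon y)\eta(y)dy$. These functions are smooth up to the
boundary and converge to $u$ uniformly. For a smooth horizontal field
$X=\sum a_l\partial_l$, integration by parts gives
$$
Xu_\varepsilon(x)-(Xu)_\varepsilon(x)=\int\bigl(u(x+\varepsilon y)-u(x)\bigr)
\sum_l\frac{\partial}{\partial y_l}
\left(\frac{a_l(x+\varepsilon y)-a_l(x)}{\varepsilon}\,\eta(y)\right)dy.
$$
The sum is bounded independently of $\varepsilon$, so the right-hand side tends to zero
uniformly. As $(Xu)_\varepsilon\to Xu$ in $L^2$, we get $E_\theta(u_\varepsilon-u)\to0$.

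\section{General statement}
\label{mt}
We write $B(x,r)$ for an open metric ball, and $tB$ for $B(x,tr)$ when $B=B(x,r)$. Here is the
main theorem of~\cite{Ko13}, with the constant that our proof provides.

\begin{MT}
Let $M$ be a strictly pseudo-convex CR manifold of dimension $2n+1$, with or without boundary.
Assume that the distance $d_{\theta_0}$ is complete, and that its balls satisfy
$$
\Vol_{\theta_0}(B(x,2r))\leqslant C_1\Vol_{\theta_0}(B(x,r)),\qquad
\Vol_{\theta_0}(B(x,r))\leqslant C_2r^{2n+2}
$$
for all $x\in M$ and $r>0$. Put $C_*=18C_1^5(2C_2)^{1/(n+1)}$ and $C=C_*^{-(n+1)}$. Then every
pseudo-Hermitian structure $\theta$ of finite volume satisfies
$$
N_\theta(\lambda)\geqslant\lfloor C\cdot\Vol_\theta(M)\lambda^{n+1}\rfloor
\qquad\text{and}\qquad
\lambda_k(\theta)\Vol_\theta(M)^{1/(n+1)}\leqslant C_*k^{1/(n+1)}
$$
for all $\lambda\geqslant0$ and $k\geqslant1$.
\end{MT}

We prove it in the following form, which costs nothing extra. It includes the version for
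measures indicated in~\cite[Sect.~3]{Ko13}, and it lets us use an ambient distance when $M$ is a
subdomain.

\begin{theorem}
\label{gen}
Let $M$ be a strictly pseudo-convex CR manifold of dimension $2n+1$, and let
$d\leqslant d_{\theta_0}$ be a metric on $M$ whose closed balls are compact. Assume that, for
some constants $P>1$ and $C_2$ and for all $x\in M$ and $r>0$, the balls of $d$ satisfy:
\begin{itemize}
\item[(a)] $B(x,6r)$ contains at most $P$ points with mutual distances at least $r$;
\item[(b)] $\Vol_{\theta_0}(B(x,r))\leqslant C_2r^{2n+2}$.
\end{itemize}
Then for every pseudo-Hermitian structure $\theta$ of finite volume, every finite non-atomic
Borel measure $\sigma$, and every $\lambda\geqslant0$,
\begin{equation}
\label{main}
N_\theta(\lambda,\sigma)\geqslant
\left\lfloor\frac{\sigma(M)^{n+1}\lambda^{n+1}}{2C_2(18P)^{n+1}\Vol_\theta(M)^n}\right\rfloor.
\end{equation}
\end{theorem}

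The other statements follow by taking $\sigma=\Vol_\theta$ and checking the hypotheses.

\begin{proof}[Proof of the Mother Theorem]
Take $d=d_{\theta_0}$. If $y_1,\ldots,y_p\in B(x,6r)$ have mutual distances at least $r$, then
the balls $B(y_i,r/2)$ are disjoint and lie in $B(x,7r)$. Since $B(x,7r)\subset B(y_i,16r)$, each
of them has at least $C_1^{-5}$ of the volume of $B(x,7r)$. Thus (a) holds with $P=C_1^5$.
Iterating (a) shows that balls are totally bounded, so closed balls are compact by completeness.
Now~\eqref{main} is the bound for $N_\theta(\lambda)$, and the choice
$\lambda=C_*(k/\Vol_\theta(M))^{1/(n+1)}$ gives the bound for $\lambda_k(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
For compact $M$ the constant functions give $N_\theta(\lambda)\geqslant1$ when $\lambda>0$. As
$\max\{1,\lfloor t\rfloor\}\geqslant t/2$, we may drop the floor function in~\eqref{main} at the
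cost of a factor $2$. It remains to find a suitable metric $d$.

For Theorem~\ref{t1}, attach a thin open collar to $\partial M$, and extend the contact form
$\theta_0$ and the metric on its kernel to the resulting manifold $M'$. Let $d$ be the
restriction to $M$ of the Carnot--Carath\'eodory distance of $M'$; clearly
$d\leqslant d_{\theta_0}$. By the volume estimate of Nagel, Stein, and
Wainger~\cite[Th.~1]{NSW}, there are $c,r_0>0$ such that the balls of $M'$ satisfy
$$
c^{-1}r^{2n+2}\leqslant\Vol_{\theta_0}(B(x,r))\leqslant c\,r^{2n+2}
\qquad\text{for }x\in M,\ r\leqslant r_0.
$$
For $r\leqslant r_0/7$ this gives (b), and also (a) by the volume count above. For $r>r_0/7$
both properties follow from the compactness of $M$.

For Theorem~\ref{t2}, let $\theta_0$ be the standard structure on $\mathbf H_n$, and let $d$ be
the restriction to $M$ of the Carnot--Carath\'eodory distance of $\mathbf H_n$. By
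left-invariance and dilations, every ball of radius $r$ in $\mathbf H_n$ has volume
$\omega_nr^{2n+2}$. So (a) and (b) hold in $\mathbf H_n$ with constants depending on $n$ only,
and both pass to subsets. No regularity of $\partial M$ is needed here: formula~\eqref{test}
below defines the test-functions on all of $\mathbf H_n$, and they can be smoothed there.
\end{proof}

\section{The proof}
\label{proofs}
\subsection{Prerequisites: a greedy choice of balls}

\begin{lemma}
\label{select}
Let $(M,d)$ be a metric space satisfying (a), and let $\sigma\neq0$ be a finite non-atomic Borel
measure on it. For an integer $\ell\geqslant1$ put $m=\sigma(M)/(P\ell)$. Then there are balls
$B_1,\ldots,B_\ell$ such that, for every $j$,
$$
\sigma\Bigl(B_j\setminus\bigcup_{i<j}3B_i\Bigr)>m\qquad\text{and}\qquad
\sigma\Bigl(3B_j\setminus\bigcup_{i<j}3B_i\Bigr)\leqslant Pm.
$$
\end{lemma}

\begin{proof}
Suppose that $B_1,\ldots,B_{j-1}$ have been chosen, where $1\leqslant j\leqslant\ell$. Let $\nu$
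be the restriction of $\sigma$ to the complement of $\bigcup_{i<j}3B_i$. Then
$$
\nu(M)\geqslant\sigma(M)-(\ell-1)Pm=Pm>m.
$$
Call a radius \emph{heavy} if some ball of that radius has $\nu$-measure greater than $m$. Large
radii are heavy. Small radii are not: otherwise there would be balls of measure greater than $m$
with radii tending to zero; as $\nu$ is finite, some point would lie in infinitely many of them,
and this point would be an atom.

Hence there is a heavy radius $r$ such that $r/2$ is not heavy. Let $B_j$ be a ball of radius
$r$ with $\nu(B_j)>m$. By (a), a maximal set of points of $3B_j$ with mutual distances at least
$r/2$ has at most $P$ elements. The balls of radius $r/2$ centred at these points cover $3B_j$,
so $\nu(3B_j)\leqslant Pm$.
\end{proof}

\subsection{Proof of Theorem~\ref{gen}}
Let $k$ be the right-hand side of~\eqref{main}; we may assume that $k\geqslant1$. Take the balls
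$B_j=B(x_j,r_j)$ given by Lemma~\ref{select} for $\ell=2k$, so that $m=\sigma(M)/(2kP)$. Put
$h_j=d(x_j,\cdot)/r_j$, and for $j=1,\ldots,2k$ define
\begin{equation}
\label{test}
u_j=\bigl(\min\{1,\ 2-h_j,\ h_1-2,\ \ldots,\ h_{j-1}-2\}\bigr)_+,
\end{equation}
where $t_+=\max\{t,0\}$. These functions are Lipschitz and compactly supported. The sets
$U_j=\{u_j>0\}$ are disjoint: if $i<j$, then $h_i<2$ on $U_i$, while $h_i>2$ on $U_j$. Moreover,
$u_j=1$ on $B_j\setminus\bigcup_{i<j}3B_i$, and therefore
\begin{equation}
\label{mass}
\int_Mu_j^2\,d\sigma>m.
\end{equation}

At a point where $0<u_j<1$ we have $u_j=\pm(h_i-2)$ for some $i$, and then the point lies in
$3B_i$. Since $h_i$ is $r_i^{-1}$-Lipschitz, (L1) and (L2) show that almost everywhere
\begin{equation}
\label{joint}
\abs{\nabla_bu_j}\leqslant\rho\cdot\mathbf 1_{U_j},\qquad\text{where}\quad
\rho=\max_{1\leqslant i\leqslant2k}r_i^{-1}\mathbf 1_{3B_i}.
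\end{equation}
The function $\rho$ is the same for all $j$, and by (b) it satisfies
$$
\int_M\rho^{2n+2}\dVol_{\theta_0}\leqslant\sum_{i=1}^{2k}r_i^{-(2n+2)}\Vol_{\theta_0}(3B_i)
\leqslant9^{n+1}\cdot2kC_2.
$$
As the $U_j$ are disjoint, \eqref{conf}, \eqref{joint}, and H\"older's inequality give
$$
\sum_{j=1}^{2k}E_\theta(u_j)\leqslant\int_M\rho^2\kappa^n\,\dVol_{\theta_0}
\leqslant W:=9\,(2kC_2)^{1/(n+1)}\Vol_\theta(M)^{n/(n+1)}.
$$
So at least $k$ of the $2k$ functions have energy at most $W/k$. By~\eqref{mass}, each of these
satisfies
$$
\frac{E_\theta(u_j)}{\int_Mu_j^2\,d\sigma}<\frac{W}{km}
=\frac{18P\,(2kC_2)^{1/(n+1)}\Vol_\theta(M)^{n/(n+1)}}{\sigma(M)}\leqslant\lambda,
$$
where the last inequality holds by the definition of $k$. Since $u_j$ and $\nabla_bu_j$ vanish
outside $U_j$ (the latter almost everywhere), these $k$ functions are orthogonal both in
$L^2(\sigma)$ and in energy. Hence~\eqref{count} holds on their span, and
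$N_\theta(\lambda,\sigma)\geqslant k$ by Sect.~\ref{lip}.\qed

\begin{remark*}
The CR structure enters this section only through~\eqref{conf}, (b), and the facts about
Lipschitz functions in Sect.~\ref{lip}. With $2n+2$ replaced by the dimension, the same lines
prove Korevaar's bound in a conformal class on a compact Riemannian manifold of dimension at
least two. We have not reproved the decomposition by annuli, which gives finer geometric
information than these bounds require.
\end{remark*}

\end{document}
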